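# The least Euclidean distortion of a distance-regular graph, by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioabă, Gupta, Ihringer and Kurihara determined the least Euclidean distortion of a distance-regular graph with classical parameters $(d,b,\alpha,\beta)$, $b\ge1$, when $\beta$ is sufficiently large. We give a short self-contained proof, valid for every $\beta$. It rests on one application of the Cauchy–Schwarz inequality. The same argument gives Kurihara's recent formula for all distance-regular graphs, without his matrix construction or the Perron–Frobenius theorem.

## 1. Introduction

Let $G$ be a distance-regular graph with vertex set $V$, path metric $\partial$, diameter $d\ge1$, intersection numbers $a_i,b_i,c_i$, and distinct eigenvalues $k=\theta_0>\theta_1>\dots>\theta_d$. Put $n=|V|$. The *least Euclidean distortion* $c_2(G)$ is the least $D$ for which some map $F$ from $V$ to a Euclidean space satisfies
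$$\partial(x,y)\le\|F(x)-F(y)\|\le D\,\partial(x,y)\qquad(x,y\in V).\tag{1}$$
We write $w(\theta)=(w_0(\theta),\dots,w_d(\theta))$ for the cosine sequence of an eigenvalue $\theta$, defined in Section 2.

Put $[i]=1+b+\dots+b^{i-1}$, with $[0]=0$. The graph has *classical parameters* $(d,b,\alpha,\beta)$ if
$$b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i]\,(1+\alpha[i-1]).$$

**Theorem 1.** *If $G$ has classical parameters $(d,b,\alpha,\beta)$ with $b\ge1$, then*
$$c_2(G)^2=d^2\,\frac{1-w_1(\theta_1)}{1-w_d(\theta_1)}=d^2\,\frac{b^{d-1}}{[d]}.$$

### Previous results

Enflo [5] proved this for hypercubes, and Vallentin [9] for Hamming and Johnson graphs. Cioabă, Gupta, Ihringer and Kurihara [4, Theorem 1.3] proved it for $\beta$ sufficiently large. Their proof relies on Vallentin's semidefinite programming bound and on the asymptotics of the eigenmatrix as $\beta\to\infty$, due to Brouwer, Cioabă, Ihringer and McGinnis [1, Theorem 4.5]. They also checked the known families one at a time.

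The best result to date is the following, which settled Conjecture 1.7 of [4].

**Theorem 2** (Kurihara [8]). *For every distance-regular graph and all $1\le r,j\le d$,*
$$\frac{1-w_r(\theta_j)}{1-w_1(\theta_j)}\le\frac{1-w_r(\theta_1)}{1-w_1(\theta_1)},$$
*with equality only if $r=1$ or $j=1$. Moreover,*
$$c_2(G)^2=\max_{d/2<r\le d}\ r^2\,\frac{1-w_1(\theta_1)}{1-w_r(\theta_1)}.$$

Together with the known formula for $w(\theta_1)$, this implies Theorem 1 for all $\beta$.

Kurihara's proof constructs a special basis, with a dual system, for the radial functions orthogonal to the constants. It represents a polynomial quotient of two Laplacians in this basis and computes the matrix entries from the intersection numbers $p^h_{ij}$. It then finds the coordinates of the eigenvectors, shows that the matrix is nonnegative and irreducible, and applies the Perron–Frobenius theorem.

### What is new

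Our contribution is the proof, not the statements. In Lemma 3, the whole construction just described is replaced by one inequality between real numbers, summed over pairs of vertices.

Sections 2 and 3 prove Theorem 1 from the definition of distance-regularity and the spectral theorem for symmetric matrices. They use no semidefinite duality, no eigenmatrix formulas, no Perron–Frobenius theory, and no theorem on the monotonicity of cosine sequences. Section 4, which is not needed for Theorem 1, recovers all of Theorem 2 and gives a further shortcut for large $\beta$.

Like [8], we work with radial functions and a decreasing cosine sequence. The embedding is the standard one, also used in [4, 8]. Weighting the Cauchy–Schwarz inequality along a path is a known device for estimating spectral gaps of Markov chains; see Kahale [7] and Chen [3]. It is akin to Schur's test for nonnegative matrices. It is sharp here because a single monotone function is an eigenvector of all the distance matrices.

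## 2. Notation and standard facts

Let $A_r$ be the $0/1$ matrix of the relation $\partial(x,y)=r$, let $k_r$ be its row sum, and put $A=A_1$. Distance-regularity says that
$$AA_r=b_{r-1}A_{r-1}+a_rA_r+c_{r+1}A_{r+1}.$$
Here and below, terms with an index outside $\{0,\dots,d\}$ are omitted. Hence the polynomials in $A$ are exactly the linear combinations of $A_0,\dots,A_d$. In particular, $A_r/k_r$ acts on the $\theta$-eigenspace of $A$ as a scalar. This scalar is the *cosine* $w_r(\theta)$. Thus $w_0(\theta)=1$ and $w_1(\theta)=\theta/k$.

**(a)** The orthogonal projection $E$ onto the $\theta$-eigenspace is a polynomial in $A$, so $E_{xy}$ depends only on $\partial(x,y)$. If $m$ is its rank, then $\operatorname{tr}(A_rE)=mk_rw_r(\theta)$. Therefore
$$E_{xy}=\frac mn\,w_{\partial(x,y)}(\theta).$$

**(b)** Fix a vertex $o$, and regard a sequence $f=(f_0,\dots,f_d)$ as the radial function $x\mapsto f_{\partial(o,x)}$ on $V$. Inner products and norms of sequences are taken in $\mathbb R^V$. We have
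$$(Af)_i=c_if_{i-1}+a_if_i+b_if_{i+1}.$$
By (a), $w(\theta)$ is a multiple of a column of $E$, so it is a $\theta$-eigenvector. Since $b_i>0$ for $i<d$, it is the only sequence with $Af=\theta f$ and $f_0=1$.

**(c)** For $f,g\in\mathbb R^V$ define, summing over ordered pairs,
$$Q_r(f,g)=\frac1{2k_r}\sum_{\partial(x,y)=r}\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)=\bigl\langle (I-A_r/k_r)f,\ g\bigr\rangle .$$
If $Af=\theta f$, then $Q_r(f,g)=(1-w_r(\theta))\langle f,g\rangle$ for **every** $g$.

## 3. Proof of Theorem 1

**Lemma 3.** *Let $w$ be a strictly decreasing cosine sequence of a distance-regular graph, and put $s_r=(1-w_r)/(1-w_1)$. Then every cosine sequence $u$ of the graph satisfies*
$$1-u_r\le s_r\,(1-u_1)\qquad(1\le r\le d).\tag{2}$$

*Proof.* Choose a sequence $g$ with
$$g_h-g_{h+1}=\frac{(u_h-u_{h+1})^2}{w_h-w_{h+1}}\qquad(0\le h<d).$$
For $i\le j$, apply Cauchy–Schwarz to $u_i-u_j=\sum_{i\le h<j}(u_h-u_{h+1})$ with the positive weights $w_h-w_{h+1}$. This gives
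$$(u_i-u_j)^2\le(w_i-w_j)(g_i-g_j).\tag{3}$$
Both sides are symmetric in $i$ and $j$, and they are equal when $|i-j|\le1$.

Put $i=\partial(o,x)$ and $j=\partial(o,y)$, and sum over the pairs with $\partial(x,y)=r$. We get $Q_r(u,u)\le Q_r(w,g)$. For $r=1$ this is an equality, because adjacent vertices have $|i-j|\le1$. Hence, by (c),
$$Q_r(u,u)\le Q_r(w,g)=s_r\,Q_1(w,g)=s_r\,Q_1(u,u).$$
Dividing by $\|u\|^2$ gives (2). ∎

**Corollary 4.** *Under the same hypothesis, $c_2(G)^2=\max_{1\le r\le d}r^2/s_r$ and $w=w(\theta_1)$.*

*Proof.* Expand $f\in\mathbb R^V$ in an orthonormal eigenbasis of $A$. Then (c) and (2) give $Q_r(f,f)\le s_rQ_1(f,f)$. Summing this over the coordinates $f$ of a map $F$ satisfying (1) gives $\frac n2r^2\le s_r\frac n2D^2$. Thus $D^2\ge r^2/s_r$ for every $r$.

Conversely, let $E$ be the projection belonging to $w$, and send $x$ to the column of $E$ indexed by $x$. By (a), a multiple $F$ of this map satisfies $\|F(x)-F(y)\|^2=s_{\partial(x,y)}$. Edges have length $1$, so $F$ expands no distance. Its distortion is therefore $\max_r r/\sqrt{s_r}$.

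It remains to identify the eigenvalue of $w$. It is not $k$, since $w_1<1$, and this settles $d=1$. For $d\ge2$ and $\theta\ne k$, the recurrence in (b) gives
$$\frac{1-w_2(\theta)}{1-w_1(\theta)}=\frac{k+\theta-a_1}{b_1},$$
which increases strictly with $\theta$. So (2) with $r=2$ shows that $w=w(\theta_1)$. ∎

*Proof of Theorem 1.* Put $\sigma_i=\sum_{0\le h<i}b^{-h}=b^{1-i}[i]$. Since $b[i-1]=[i]-1$ and $k=\beta[d]$, we have
$$bc_i=(b-\alpha)[i]+\alpha[i]^2,\qquad b_i=k-(\beta+\alpha[d])[i]+\alpha[i]^2 .$$
With $\gamma=b-\alpha+\beta+\alpha[d]$, it follows that
$$\bigl((kI-A)\sigma\bigr)_i=c_ib^{1-i}-b_ib^{-i}=b^{-i}\bigl(\gamma[i]-k\bigr).$$
Now $b^{-i}[i]=\sigma_i/b$ and $b^{-i}=1-(1-1/b)\sigma_i$. Therefore
$$(kI-A)\sigma=\lambda\sigma-k\mathbf 1,\qquad\text{where }\lambda=\frac{\gamma+k(b-1)}{b}.$$
The left side sums to zero over $V$, so $\lambda>0$.

The sequence $w=\mathbf 1-(\lambda/k)\sigma$ is thus strictly decreasing, with $Aw=(k-\lambda)w$ and $w_0=1$. By (b) it is a cosine sequence, so Corollary 4 applies, with $s_r=\sigma_r$. In particular $w=w(\theta_1)$.

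Finally, $\sigma_r/r$ is the mean of the first $r$ terms of the nonincreasing sequence $1,b^{-1},b^{-2},\dots$. Hence $r^2/\sigma_r$ increases with $r$, and
$$c_2(G)^2=\frac{d^2}{s_d}=d^2\,\frac{1-w_1(\theta_1)}{1-w_d(\theta_1)}=d^2\,\frac{b^{d-1}}{[d]}.\qquad∎$$

## 4. Complements

### 4.1. Proof of Theorem 2

For a general distance-regular graph we use one textbook fact, which [8] also quotes: *the sequence $w=w(\theta_1)$ is strictly decreasing* [6, Lemma 13.2.1].

The inequality in Theorem 2 is then Lemma 3, and the distortion formula is Corollary 4. The maximum may be restricted to $r>d/2$. Indeed, when $2r\le d$, the triangle inequality for the embedding in Corollary 4 gives $s_{2r}\le4s_r$.

Suppose that equality holds in (2) for some $r\ge2$. A geodesic of length $d$ starting at $o$ shows that each pair $(i,i+r)$, $0\le i\le d-r$, occurs in the summation. So (3) is an equality for all these pairs. By the equality case of Cauchy–Schwarz, the ratio
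$$\frac{u_h-u_{h+1}}{w_h-w_{h+1}}$$
is constant on any $r$ consecutive indices $h$. Since $r\ge 2$, it has a single value $t$, and so $u=tw+(1-t)\mathbf 1$. This is impossible for $u=w(\theta_j)$ with $j\ge2$, which is nonzero and orthogonal to both $w$ and $\mathbf 1$. ∎

### 4.2. Vallentin's conjecture

In view of Lemma 3, Vallentin's conjecture [9] says that the maximum in Corollary 4 is always attained at $r=d$. The Hadamard counterexamples of [4] can be read off directly. A Hadamard matrix of order $k\ge4$ gives a distance-regular graph with intersection array $\{k,k-1,k/2,1;\,1,k/2,k-1,k\}$ [2, §1.8]. By (b), this graph has the cosine sequence $(1,t,0,-t,-1)$, where $t=k^{-1/2}$. For $k>64$, for instance $k=128$,
$$\frac{3^2}{s_3}=\frac{9(1-t)}{1+t}>8(1-t)=\frac{4^2}{s_4}.$$
We do not address Conjecture 1.6 of [4], which asserts that the maximum is always attained at $d-1$ or $d$.

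### 4.3. A shortcut for large $\beta$

For the original statement of [4], with $d\ge2$, $b$ and $\alpha$ fixed and $\beta$ large, the last row of the recurrence can replace Lemma 3. This uses the eigenvalue formula $\theta_j=[d-j](\beta-\alpha[j])-[j]$ from [2, Corollary 8.4.2].

Let $w$ and $\lambda$ be as in the proof of Theorem 1. The formula gives $k-\lambda=\theta_1$ and $\theta_1-\theta_2=b^{d-2}\beta+O(1)$. Since $c_d$ does not depend on $\beta$, we have $\theta_1-\theta_2\ge c_d$ for large $\beta$.

The lower bound in Theorem 1 needs (2) only for $r=d$, and (2) is trivial for $u=\mathbf 1$ and $u=w$. So let $u=w(\theta_j)$ with $j\ge2$, and put $\mu=k-\theta_j\ge\lambda+c_d$. The recurrence in (b) at $i=d$ reads $\mu u_d=c_d(u_d-u_{d-1})$. All cosines are at most $1$ by (c). Also $w_d<0$, because $w$ is strictly decreasing and orthogonal to $\mathbf 1$. Therefore
$$\lambda(1-u_d)\le(\mu-c_d)(1-u_d)=\mu-c_d(1-u_{d-1})\le\mu\le\mu(1-w_d).$$
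Since $\mu/\lambda=(1-u_1)/(1-w_1)$, this is (2) for $r=d$.
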